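\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}{\mathbf r}

\begin{document}

\title{Statics and dynamics of binary dipolar solitons at arbitrarily strong interspecies repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two-species bright solitons exist and are orbitally stable in the full three-dimensional mean-field model of a dipolar Bose mixture. The proof covers all five combinations of tube and planar traps explored numerically by Adhikari and Young-S, and it places no upper limit on the interspecies scattering length $a_{12}$. In four geometries the admissible atom numbers are given by closed-form inequalities. For a $^{164}$Dy--$^{168}$Er mixture these allow thousands of atoms for every $a_{12}\ge85a_0$. In the fifth geometry an attractive interspecies contact interaction had been reported as necessary. There we obtain stable solitons for every value of $a_{12}$, provided that the tube is lightly populated.
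\end{abstract}

\section{Introduction}

In a bright matter-wave soliton, attraction between the atoms stops a Bose--Einstein condensate (BEC) from spreading along its untrapped directions. The first experiments used attractive contact interactions in a waveguide \cite{exp}. In a dipolar BEC the attraction can come from the dipoles alone. Theory then predicts solitons with repulsive contact interactions, both in a tube and in a plane containing the polarization axis \cite{TMV,Schubert}. Er--Dy mixtures \cite{Trautmann} make the two-species problem relevant to experiment.

Adhikari and Young-S \cite{AY} studied binary solitons polarized along $z$, with a separate trap for each species. They considered
\begin{itemize}
\item[(a)] two tubes along $z$;
\item[(b)] the $y$--$z$ plane and a tube along $z$;
\item[(c)] the $y$--$z$ plane for both species;
\item[(d)] the crossed planes $y$--$z$ and $x$--$z$;
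\item[(e)] a tube along $y$ and the $y$--$z$ plane, as in their figure 8.
\end{itemize}
Their evidence is numerical, supported in case (a) by a Gaussian ansatz. They take all three scattering lengths below the corresponding dipolar lengths, and they report that case (e) needs $a_{12}<0$.

Demixed solitons in a tube were found numerically in \cite{demix}, and symbiotic ones in \cite{symb}. Immiscible droplet molecules, stabilized by quantum fluctuations, were predicted in \cite{Bisset}. Rigorous constructions of stable local energy minimizers are known for one species in a tube \cite{BBJV} and for one trapped dipolar species \cite{BJ,Wu}. The closest theorems for mixtures \cite{Gou,JLL,Tang} concern a common tube with attractive local interactions, and in the cubic case they require small norms. We know of no existence or stability theorem for binary dipolar solitons in any of the geometries (a)--(e).

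We give such theorems for all five. They remove the restriction on $a_{12}$, and in cases (a)--(d) they involve no unspecified small parameter. The framework is local minimization, as in \cite{BBJV,BJ}, combined with concentration-compactness \cite{Lions} and the stability argument of \cite{CL}. Three further ingredients are needed.
\begin{itemize}
\item An explicit inequality gives a barrier against collapse that survives the limit $a_{12}\to\infty$.
\item The chemical potentials are shown to lie strictly below the continuum, so every fragment of a minimizing sequence is exponentially localized.
\item Two such fragments always attract head to tail, so the soliton cannot split. Playing a power-law attraction against exponentially small errors is a familiar device in binding proofs, see for example \cite{LT}.
\end{itemize}

Section \ref{II} sets up the model and derives the barrier. Section \ref{III} states and proves the results, statics first and dynamics last. Section \ref{IV} summarizes them and lists what remains open.

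\section{Mean-field model and energy barrier}\label{II}

We set $\hbar=1$. Species $i=1,2$ has mass $m_i$, magnetic moment $\widehat\mu_i>0$ and scattering length $a_i$. The dipolar lengths are
\[
a_{dd}^{(i)}=\frac{\mu_0\widehat\mu_i^2m_i}{12\pi},\qquad
a_{dd}^{(12)}=\frac{\mu_0\widehat\mu_1\widehat\mu_2m_R}{6\pi},
\]
where $m_R$ is the reduced mass. Put
\[
\gamma_i=\widehat\mu_i\sqrt{\mu_0/3},\qquad
\eps_{ii}=1-a_i/a_{dd}^{(i)},\qquad
\eps_{12}=\eps_{21}=1-a_{12}/a_{dd}^{(12)},
\]
so that $\gamma_i^2=4\pi a_{dd}^{(i)}/m_i$. Let $S$ be the Fourier multiplier $k_z^2/|\mathbf k|^2$. The operator $3S-1$ is convolution with $3(1-3\cos^2\theta)/(4\pi|\br|^3)$.

Normalize $\psi_i$ to the atom number, and write $\rho_i=\gamma_i|\psi_i|^2$ and $\rho=\rho_1+\rho_2$. The coupled Gross--Pitaevskii equations of \cite{AY} become
\begin{equation}\label{GP}
\mathrm i\partial_t\psi_i=(h_i+\Phi_i)\psi_i,\qquad
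\Phi_i=\gamma_i\Big(3S\rho-\sum_j\eps_{ij}\rho_j\Big).
\end{equation}
Here $h_i=-\nabla^2/(2m_i)+V_i-e_i$, and $e_i$ is the zero-point energy of the trap $V_i$. Thus $h_i$ has spectrum $[0,\infty)$ and no zero mode in $L^2$.

Except when discussing case (e), we take
\begin{equation}\label{trap}
V_i=\tfrac12m_i(\omega_{ix}^2x^2+\omega_{iy}^2y^2),\qquad e_i=\tfrac12(\omega_{ix}+\omega_{iy})>0 .
\end{equation}
This includes (a)--(d). A species is in a \emph{tube} if both of its frequencies are positive, and it is \emph{planar} if one vanishes. Its free coordinates are denoted by $\xi\in\R^d$, with $d=1$ or $2$ respectively. Its normalized Gaussian ground state in the confined coordinates is $\varphi_i$.

For $u=(u_1,u_2)$ let $M_i=\|u_i\|_2^2$, $Q_i=\langle u_i,h_iu_i\rangle$ and $Q=Q_1+Q_2$. The energy is
\[
E=Q+I,\qquad I=\tfrac32\langle\rho,S\rho\rangle-\tfrac12\sum_{i,j}\eps_{ij}\langle\rho_i,\rho_j\rangle .
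\]
The energy space $X$ has norm $\|u\|_X^2=Q+M_1+M_2$, which controls the $H^1$ norm and the trap energy. We also use
\[
\Theta(u)=\sum_i\frac{\|\nabla_\perp u_i\|_2^2}{m_i},\quad
A(u)=\sum_ie_iM_i,\quad
D(u)=\sum_im_i\big(a_{dd}^{(i)}\big)^2M_i,
\]
where $\nabla_\perp=(\partial_x,\partial_y)$. The net attraction is measured by
\[
\eps=\max_{0\le s\le1}\big[\eps_{11}s^2+2\eps_{12}s(1-s)+\eps_{22}(1-s)^2\big].
\]
Repulsive contact interactions give $\eps\le1$. The number $\eps$ does not increase with $a_{12}$, and it equals $\max(\eps_{11},\eps_{22})$ once $\eps_{12}$ is below that value.

\begin{lemma}\label{ineq}
If $0<\eps<3$, every $u\in X$ satisfies
\begin{equation}\label{main}
I(u)\ge-\frac{16}{27\pi}\,\frac{\eps^{3/2}}{\sqrt{1-\eps/3}}\;D(u)^{1/2}\,\Theta(u)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use three known inequalities:
\begin{align}
\|g\|_2^2&\le s^{-2}\|g'\|_2^2+\frac{s}{2\pi}\|g\|_1^2&&\text{on }\R,\ s>0,\label{nash}\\
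\pi\|f\|_6^6&\le\|\nabla f\|_2^2\|f\|_4^4&&\text{on }\R^2,\label{dd}\\
\|f\|_4^4&\le\frac{16}{27\pi}\|f\|_2^2\|\nabla f\|_2^2&&\text{on }\R^2.\label{lad}
\end{align}
The first is equivalent to the sharp Nash inequality $\|g\|_2^6\le\frac{27}{16\pi^2}\|g'\|_2^2\|g\|_1^4$ \cite{Nash}. The second is from \cite{DD}. The third follows from Beckner's inequality $\|f\|_4^4\le\frac{16}{27}\|\hat f\|_{4/3}^4$ \cite{Beckner}, with Fourier kernel $e^{-2\pi\mathrm ip\cdot r}$. One applies H\"older's inequality with the weight $(b^2+4\pi^2|p|^2)^{1/2}$, where $b=\|\nabla f\|_2/\|f\|_2$.

Since $\rho_i\ge0$, we have $-2I\le\langle\rho,(\eps-3S)\rho\rangle$. Let $g(z)=\tilde\rho(\mathbf q,z)$ be the Fourier transform of $\rho$ in $(x,y)$, and put $q=|\mathbf q|$. Define $g_q$ by $\hat g_q=q(q^2+k_z^2)^{-1/2}\hat g$. This is convolution with the probability density $qK_0(q|z|)/\pi$, so $\|g_q\|_1\le\|g\|_1$. Applying \eqref{nash} to $|g_q|$ with $s=q\sqrt{\eps/(3-\eps)}$ gives
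\[
\int\Big(\eps-\frac{3k_z^2}{q^2+k_z^2}\Big)|\hat g|^2\frac{dk_z}{2\pi}
=\eps\|g_q\|_2^2-\frac{3-\eps}{q^2}\|g_q'\|_2^2
\le\frac{q\,\eps^{3/2}\|g\|_1^2}{2\pi\sqrt{3-\eps}} .
\]
Integrate over $\mathbf q$ and use Minkowski's inequality. With $\Lambda=(-\nabla_\perp^2)^{1/2}$,
\begin{equation}\label{slice}
-2I\le\frac{\eps^{3/2}}{2\pi\sqrt{3-\eps}}\Big(\sum_i\int\|\Lambda^{1/2}\rho_i(\cdot,z)\|_{L^2(\R^2)}\,dz\Big)^2 .
\end{equation}

The quadratic form of $\Lambda$ is an integral of squared differences against a positive kernel. Also $(a^2-b^2)^2\le\frac43(a-b)(a^3-b^3)$, which is the Stroock--Varopoulos inequality. For $f=|u_i(\cdot,z)|$, \eqref{dd} and \eqref{lad} therefore give
\[
\|\Lambda^{1/2}f^2\|_2^2\le\tfrac43\langle f^3,\Lambda f\rangle\le\tfrac43\|f\|_6^3\|\nabla f\|_2\le C_0\|f\|_2\|\nabla f\|_2^3,
\]
with $C_0=16/(9\sqrt3\,\pi)$. By H\"older's inequality in $z$ and in $i$, the sum in \eqref{slice} is at most
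\[
C_0^{1/2}\Big(\sum_i\gamma_i^4m_i^3M_i\Big)^{1/4}\Theta^{3/4}=C_0^{1/2}(16\pi^2D)^{1/4}\Theta^{3/4}.
\]
This proves \eqref{main}.
\end{proof}

Fix atom numbers $N_1,N_2$. Let $A_0$ and $D_0$ be the values of $A$ and $D$ at $M_i=N_i$, and define
\begin{equation}\label{Gamma}
\Gamma=\eps^{3/2}\sqrt{\frac{A_0D_0}{1-\eps/3}},\qquad
\Gamma_*=\frac{27\pi}{50\sqrt5}=0.7586\ldots
\end{equation}
When $\eps>0$ the energy can be unbounded below, so we minimize it in the well
\[
\K=\{u\in X:\ M_1\le N_1,\ M_2\le N_2,\ \Theta\le5A_0\}.
\]

\begin{lemma}\label{barrier}
Let $0<\eps<3$ and $\Gamma<\Gamma_*$. Then $I\ge-8A_0/5$ on $\K$. There is also a number $\tau\in(1,5)$ such that every $u\in\K$ with $E(u)<0$ satisfies $\Theta(u)<\tau A(u)$.
\end{lemma}

\begin{proof}
On $\K$, \eqref{main} gives $I\ge-\frac8{25}(\Gamma/\Gamma_*)\Theta$, which proves the first claim. Integration by parts and the Cauchy--Schwarz inequality give
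\[
A=-\mathrm{Re}\sum_i\int\bar u_i(\omega_{ix}x\partial_x+\omega_{iy}y\partial_y)u_i\le\Big(2\Theta\sum_i\int V_i|u_i|^2\Big)^{1/2}.
\]
Hence $Q\ge(\Theta-A)^2/(2\Theta)$, and
\[
E\ge\Theta\Big[\frac12\Big(1-\frac A\Theta\Big)^2-\frac8{25}\frac{\Gamma}{\Gamma_*}\Big].
\]
The bracket is positive for $\Theta\ge\tau A$ if $\tau$ is close enough to $5$.
\end{proof}

We need one estimate for widely spread states. For a Schwartz function $\eta$ on $\R^d$,
\begin{equation}\label{spread}
\big\|S\big[\varphi_i^2\,\eta(\xi/R)\big]\big\|_\infty=o(R^{d-2})\qquad(R\to\infty).
\end{equation}
To see this, bound the left side by the $L^1$ norm of the Fourier transform and integrate first over the confined wave numbers $k_c$. For $d=2$ use $\int k_z^2|\mathbf k|^{-2}dk_c\le\pi|k_z|$, which gives $O(R^{-1})$. For $d=1$ use $k_z^2|\mathbf k|^{-2}\le|k_z|^{3/2}|k_c|^{-3/2}$, which gives $O(R^{-3/2})$.

Call species $i$ \emph{self-binding} if
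\begin{equation}\label{self}
a_i<a_{dd}^{(i)}\ \text{ (tube)},\qquad
N_i\big(a_{dd}^{(i)}-a_i\big)>\sqrt{\pi/2}\;l_i\ \text{ (plane)}.
\end{equation}
Here $l_i=(m_i\omega)^{-1/2}$ and $\omega$ is the nonzero frequency of the planar trap. The planar condition is a Gaussian binding threshold of the kind discussed in \cite{Schubert}.

Consider the one-species state $w_R=\sqrt{N_i}\,\varphi_i(\pi R^2)^{-d/4}e^{-\xi^2/2R^2}$. By \eqref{spread}, its term $\langle\rho,S\rho\rangle$ is $o(R^{-2})$. In a tube its energy is $-c\,\eps_{ii}/R+O(R^{-2})$ with $c>0$. In a plane its energy is
\[
\frac{N_i}{2m_iR^2}\Big[1-\sqrt{2/\pi}\,\frac{N_i(a_{dd}^{(i)}-a_i)}{l_i}\Big]+o(R^{-2}).
\]
So for a self-binding species
\begin{equation}\label{trial}
E(w_R)<0\ \text{ for large }R,\qquad\Theta(w_R)\to e_iN_i .
\end{equation}

\section{Analytical results}\label{III}

\subsection{Domain of stability}

A nonempty set $\G\subset X$ is a \emph{stable family of binary solitons} with atom numbers $N_1,N_2>0$ if it has three properties.
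\begin{itemize}
\item Each $U\in\G$ has $M_i(U)=N_i$, decays exponentially, and solves $(h_i+\Phi_i)U_i=\mu_iU_i$ with $\mu_1,\mu_2<0$.
\item $\G$ is compact up to the translations that preserve both traps.
\item For every $\delta>0$, each solution of \eqref{GP} starting close enough to $\G$ in $X$ exists for all time and stays within distance $\delta$ of $\G$.
\end{itemize}
The perturbations are fully three-dimensional and may change the atom numbers.

\begin{theorem}[Geometries (a)--(d)]\label{T1}
Take the traps \eqref{trap}. Let $N_1,N_2>0$, $0<\eps<3$ and $\Gamma<\Gamma_*$, and let every species in a tube have $a_i<a_{dd}^{(i)}$. Assume that either
\begin{itemize}
\item[(i)] both species are self-binding, or
\item[(ii)] one species is self-binding and $a_{12}<a_{dd}^{(12)}$.
\end{itemize}
Then the minimizers of $E$ on $\K$ form a stable family of binary solitons with atom numbers $N_1,N_2$.
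\end{theorem}

If (i) applies at one value of $a_{12}$, it applies at every larger value with the same atom numbers. Under (ii), a planar partner needs neither a minimum atom number nor $a_i<a_{dd}^{(i)}$.

\begin{theorem}[Geometry (e)]\label{T2}
Let $V_1=\frac12m_1(\omega_{1x}^2x^2+\omega_{1z}^2z^2)$ and $V_2=\frac12m_2\omega_{2x}^2x^2$, with positive frequencies. Suppose that species $2$ is self-binding, that $\eps_{22}<3$, and that $\Gamma<\Gamma_*$ when $\Gamma$ is evaluated with $N_1=0$ and $\eps=\eps_{22}$. Then for all real $a_1$ and $a_{12}$ there is $N_*>0$ such that a stable family of binary solitons exists whenever $0<N_1<N_*$.
\end{theorem}

The hypothesis $\eps>0$ in Theorem \ref{T1} cannot be dropped.

\begin{proposition}\label{P}
For the traps \eqref{trap} and $\eps\le0$, there is no nonzero stationary state $U\in X$ with $zU\in L^2$.
\end{proposition}

\begin{proof}
Elliptic estimates give $U\in H^2$, $V_iU_i\in L^2$ and $z\nabla U\in L^2$. We may therefore pair the equations with $z\partial_zU_i+U_i/2$. This amounts to differentiating $E(\lambda^{1/2}U(x,y,\lambda z))$ at $\lambda=1$, and gives
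\[
\sum_i\frac{\|\partial_zU_i\|_2^2}{m_i}+I(U)+3\int\frac{k_z^2(k_x^2+k_y^2)}{|\mathbf k|^4}|\hat\rho|^2\frac{d\mathbf k}{(2\pi)^3}=0 .
\]
For $\eps\le0$ all three terms are nonnegative. Hence $U=0$.
\end{proof}

As an illustration we take the parameters of \cite{AY}, with species 1 being $^{164}$Dy and species 2 being $^{168}$Er. In Bohr radii $a_0$, they are $a_1=120$, $a_{dd}^{(1)}=132.7$, $a_2=60$, $a_{dd}^{(2)}=66.6$ and $a_{dd}^{(12)}=94$. All nonzero trap frequencies equal $\omega$, with $(m_1\omega)^{-1/2}=1\,\mu$m.

For every $a_{12}\ge85a_0$ we have $\eps=\eps_{22}<0.1$. Formula \eqref{Gamma} then gives
\[
\Gamma<1.71\times10^{-6}\sqrt{(17610N_1+4544N_2)(\lambda_1N_1+\lambda_2N_2)},
\]
where $\lambda_i=1$ for a tube and $\lambda_i=1/2$ for a plane. The planar condition \eqref{self} holds for $N_1\ge1870$ and for $N_2\ge3550$. Substitution shows that $\Gamma<0.74$ throughout table \ref{tab}.

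\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Geometry&$N$(Dy)&$N$(Er)&$a_{12}$\\
\hline
(a)&up to 2000&up to 2000&any value $\ge85a_0$\\
(b), Dy planar&1870--2500&up to 2000&any value $\ge85a_0$\\
(c), (d)&1870--2200&3550--4200&any value $\ge85a_0$\\
(e), Er planar&below $N_*$&3550--9000&any real value\\
\hline
\end{tabular}
\caption{Ranges in which stable Dy--Er solitons are proved to exist. In the last row $\Gamma$ is evaluated for Er alone.}\label{tab}
\end{table}

Smaller $a_{12}$ is covered at smaller atom numbers. For example, $\eps<0.55$ for all $a_{12}\ge0$. In geometry (a), every repulsive $a_{12}$ is therefore covered when $N_1,N_2\le150$.

\subsection{Statics when both species are free along $z$}

We first show that a stationary state cannot sit at the edge of the continuum. Note that $\Phi_i\in L^2(\R^3)$ is relatively form compact with respect to $h_i$. An eigenvalue $\mu_i<0$ thus lies below the essential spectrum, and Agmon's estimate \cite{Agmon} gives $e^{\kappa|\br|}U_i\in X$ for some $\kappa>0$.

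\begin{lemma}\label{gap}
Assume that every species in a tube has $\eps_{ii}\ge0$. Let $U\in X$ be nonnegative and nonzero, with $E(U)\le0$. Suppose that each nonzero component solves $(h_i+\Phi_i)U_i=\mu_iU_i$ with $\mu_i\le0$. Then all these $\mu_i$ are negative, and $U$ decays exponentially.
\end{lemma}

\begin{proof}
We have $\sum_i\mu_iM_i=2E-Q<0$, so at least one multiplier is negative. Suppose that $U_i\ne0$ and $\mu_i=0$. The other component then decays exponentially.

By Harnack's inequality $U_i>0$. Put $v=U_i/\varphi_i$ and $f=\ln v$. The equation for $v$ is
\[
-\nabla\cdot(\varphi_i^2\nabla v)+2m_i\Phi_i\varphi_i^2v=0 .
\]
Let $\eta(\xi)$ be the square of a smooth function with compact support. Test the equation with $\eta/(v+t)$, where $t>0$. This bounds $\int\varphi_i^2\eta|\nabla\ln(v+t)|^2$ uniformly in $t$. By the Poincar\'e inequality for the Gaussian weight, $f$ and $\nabla f$ are square integrable against $\varphi_i^2$ on bounded sets of $\xi$. Letting $t\to0$ gives
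\begin{equation}\label{picone}
\int\varphi_i^2\big(\eta|\nabla f|^2-\nabla\eta\cdot\nabla f\big)=2m_i\int\Phi_i\varphi_i^2\eta .
\end{equation}

Choose a smooth, compactly supported $\chi$ that vanishes on $[0,1]$, rises monotonically to $1$ on $[1,2]$, and satisfies
\[
\int_2^\infty\chi'(s)^2s^{d-1}ds\le\tfrac1{10}.
\]
This is possible because $d\le2$. Take $\eta=\chi(|\xi|/R)^2$.

The right side of \eqref{picone} is then bounded above by $o(R^{d-2})$. For the term containing $S$, this follows from \eqref{spread} and $\rho\in L^1$. If $d=2$, the contact terms tend to zero because $\rho\in L^1$. If $d=1$, the self term is nonpositive and the cross term is exponentially small.

Let $F(r)$ be the average of $f$, taken with weight $\varphi_i^2$ over the confined coordinates and uniformly over $|\xi|=r$. Put $p(s)=RF'(Rs)$. By Jensen's inequality, \eqref{picone} implies
\[
\int\big(\chi^2p^2-(\chi^2)'p\big)s^{d-1}ds\le o(1).
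\]
For $s\ge2$ we use $\chi^2p^2-2\chi\chi'p\ge-\chi'^2$. For large $R$ this leaves
\[
\int_1^2(\chi^2)'p\,s^{d-1}ds\ge-\tfrac15 .
\]
The left side equals $RG'(R)$, where
\[
G(R)=\int_1^2w(s)F(Rs)\,ds,\qquad w=(\chi^2)'s^{d-2}\ge0 .
\]
Therefore $G(R)\ge-\frac15\ln R-C$.

On the other hand, Jensen's inequality and $U_i\in L^2$ give $\int e^{2F}r^{d-1}dr<\infty$. With $w_0=\int_1^2w\,ds\in[\frac12,1]$, it follows that
\[
e^{2G(R)/w_0}\le C\int_1^2e^{2F(Rs)}ds\le CR^{-d}.
\]
Thus $G(R)\le-\frac14\ln R+C$, a contradiction.
\end{proof}

Next we record how the energy splits. Let $u^n$ be bounded in $X$. A \emph{profile} is a weak $H^1$ limit $U$ of translates $u^n(\cdot+\br_n)$. Passing to a subsequence and absorbing bounded shifts, we may assume that each coordinate of $\br_n$ is either zero or divergent. A species confined in a divergent direction has zero limit. Hence the remainder $v^n=u^n-U(\cdot-\br_n)$ is bounded in $X$, and
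\begin{equation}\label{split}
\mathcal F(u^n)=\mathcal F(U)+\mathcal F(v^n)+o(1),\qquad\mathcal F=M_i,\ Q_i,\ \Theta,\ I .
\end{equation}
For the quadratic functionals this follows from weak convergence. For $I$, note that $\bar U_iv_i^n(\cdot+\br_n)\to0$ strongly in $L^2$, that $|v_i^n(\cdot+\br_n)|^2\to0$ weakly in $L^2$, and that $I$ is a bounded quadratic form of the densities in $L^2$.

The same reasoning shows that these functionals become additive when two fixed states are moved far apart along a direction free for both species. Finally, a bounded sequence whose profiles are all zero tends to zero in $L^4$ \cite{Lions}.

\begin{proposition}\label{compact}
Under the hypotheses of Theorem \ref{T1}, $\cE=\inf_\K E$ is finite and negative. Every minimizing sequence has a subsequence that converges in $X$ after translations preserving both traps. Each minimizer is a stationary state with $M_i=N_i$, $\mu_i<0$ and $\Theta<\tau A_0$.

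The same holds for a single self-binding species $i$, with the other atom number set to zero and $\eps=\eps_{ii}$.
\end{proposition}

\begin{proof}
Lemma \ref{barrier} and \eqref{trial} give $-\infty<\cE<0$. A minimizing sequence $u^n$ is bounded in $X$ and eventually has $\Theta(u^n)<\tau A_0$. It has a nonzero profile $U$, since otherwise $I(u^n)\to0$ and $\cE\ge0$. We pass to subsequences as needed.

\emph{Step 1: replacing profiles.} Suppose that one or two profiles have been removed, leaving a remainder $v^n$. Let $E_*$, $M_{i*}$ and $\Theta_*$ be the sums of $E$, $M_i$ and $\Theta$ over the removed profiles. Put $\sigma=(5-\tau)A_0/2$. We claim that for $W\in X$,
\begin{equation}\label{replace}
M_i(W)\le M_{i*}\ (i=1,2),\quad\Theta(W)\le\Theta_*+\sigma\quad\Longrightarrow\quad E(W)\ge E_* .
\end{equation}
Indeed, add to $W$ a copy of $v^n$ translated so far along $z$ that all cross terms are below $1/n$. Multiply the sum by a factor $1-o(1)$ to restore the bounds on $M_i$. The result lies in $\K$ and has energy $\cE+E(W)-E_*+o(1)$. This proves \eqref{replace}.

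\emph{Step 2: profiles decay exponentially.} Apply \eqref{replace} to a single nonzero profile $U$. The choice $W=0$ gives $E(U)\le0$. Passing from $U$ to $|U|=(|U_1|,|U_2|)$ increases neither $E$ nor $\Theta$. So $|U|$ minimizes $E$ among nearby states whose atom numbers are no larger. Its nonzero components solve the stationary equations with $\mu_i\le0$. By Lemma \ref{gap}, $\mu_i<0$ and $|U|$ decays exponentially in $X$.

\emph{Step 3: there is only one profile.} Suppose that the remainder has a nonzero profile $U'$. Its centres move away from those of $U$, so $U'$ is also a profile of $u^n$ and Step 2 applies to it.

Cut off $|U|$ and $|U'|$ smoothly so that they are supported in the ball of radius $R$. This does not increase $M_i$, and it changes $E$ and $\Theta$ by $O(e^{-\kappa R})$. Translate the second piece by $R^2$ along $z$, and let $W$ be the sum of the two pieces. Their supports are disjoint, so they interact only through the dipolar kernel. In that kernel $\cos^2\theta\to1$ uniformly. Therefore
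\begin{equation}\label{tail}
E(W)\le E(U)+E(U')-\frac{3\,\|\rho\|_1\|\rho'\|_1}{2\pi R^6}\,(1+o(1))+O(e^{-\kappa R}),
\end{equation}
where $\rho$ and $\rho'$ belong to $U$ and $U'$. For large $R$ this contradicts \eqref{replace}. No property of $a_{12}$ enters \eqref{tail}.

Thus $v^n\to0$ in $L^4$, and $\cE=E(U)+\lim Q(v^n)$. Since $U\in\K$, it is a minimizer and $Q(v^n)\to0$. The state $|U|$ is also a minimizer, with the same $Q_i$. So $U$ solves the stationary equations with the same negative multipliers as $|U|$.

\emph{Step 4: no atoms are lost.} Suppose that $U_i\ne0$ and $M_i(U)<N_i$. Multiplying $U_i$ by a number slightly above $1$ keeps the state in $\K$. It also lowers the energy, because $\mu_i<0$. Hence each nonzero component has its full atom number.

It remains to exclude $U_j=0$. Let $i$ be the other species, so that $\Theta(U)<\tau e_iN_i$ by Lemma \ref{barrier}.

In case (i), add the state $w_R$ of species $j$ from \eqref{trial}, placed far away along $z$. The new state lies in $\K$ and has energy below $\cE$, which is impossible.

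In case (ii), let $w=\varphi_j\chi(\xi/R)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near the origin. By \eqref{spread},
\[
\langle w,(h_j+\Phi_j)w\rangle=\frac{R^{d-2}}{2m_j}\|\nabla\chi\|_2^2-\gamma_j\eps_{12}\int\rho_i\varphi_j^2+o(1).
\]
For $d\le2$, $\|\nabla\chi\|_2$ can be made arbitrarily small. Since $\eps_{12}>0$, the expression is negative for a suitable $\chi$ and large $R$. Adding a small multiple of $w$ as component $j$ lowers the energy within $\K$, which is again impossible.

Hence $M_i(v^n)\to0$ for both species, and $v^n\to0$ in $X$. Both components of $U$ are nonzero, so the translations $\br_n$ preserve both traps. For a single species, the exclusion of $U_j=0$ is simply omitted.
\end{proof}

Let $\cE_i$ denote the one-species minimum in Proposition \ref{compact}. Strong repulsion demixes the soliton but does not weaken its binding to zero.

\begin{corollary}
In case (i) of Theorem \ref{T1}, there is $B>0$, independent of $a_{12}$, such that for all $a_{12}>a_{dd}^{(12)}$ the minimizers satisfy
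\[
\cE\le\cE_1+\cE_2-B,\qquad\int\rho_1\rho_2\le\frac{8A_0}{5|\eps_{12}|}.
\]
\end{corollary}

\begin{proof}
Apply the construction \eqref{tail} to the two one-species minimizers, with a fixed large $R$. The resulting state lies in $\K$, and its energy does not depend on $a_{12}$. For the second bound, write $E=E|_{\eps_{12}=0}+|\eps_{12}|\int\rho_1\rho_2$. The left side is negative, and the first term on the right is at least $-8A_0/5$ by Lemma \ref{barrier}.
\end{proof}

\subsection{Statics for a tube perpendicular to the polarization}

In geometry (e), two fragments containing species 1 can separate only along $y$, where dipoles repel. Step 3 must therefore be replaced.

Let $\K_2$ be the well of species 2 alone and $\G_2$ its set of minimizers, as given by Proposition \ref{compact}. Write $I=I_{11}+I_{12}+I_{22}$ according to the species involved, and set
\[
J(u)=E(u)-E(0,u_2)=Q_1+I_{11}+I_{12}.
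\]
We minimize $E$ over
\[
\K'=\{u\in X:\ M_1\le N_1,\ \|u_1\|_X\le1,\ u_2\in\K_2\}
\]
and call the infimum $\cE'$. In this subsection $c,C>0$ do not depend on $N_1$, which is taken small.

\emph{The planar soliton binds species 1.} Take a state in $\G_2$ with density $\rho_2$, and translate it by $Z$ along $z$. Let $w=\varphi_1(x,z)\chi(y/R)$, with $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. As $R\to\infty$, we have $\langle w,h_1w\rangle\to0$. Dominated convergence in Fourier space gives
\[
\langle w,\Phi_1w\rangle\to\gamma_1\int\rho_2(\br)\,H(x,z+Z)\,d\br,\qquad
H=3\partial_z^2(\partial_x^2+\partial_z^2)^{-1}\varphi_1^2-\eps_{12}\varphi_1^2 .
\]
The function $H$ is bounded. At infinity it is
\[
H(x,z)=\frac{3}{2\pi}\,\frac{x^2-z^2}{(x^2+z^2)^2}+O\big((x^2+z^2)^{-2}\big).
\]
Since $\rho_2$ decays exponentially, the integral equals $-3\|\rho_2\|_1(1+o(1))/(2\pi Z^2)$ as $Z\to\infty$. It is negative for large $Z$, whatever the value of $a_{12}$. Fix such a $Z$ and then a large $R$. The choice $u_1=\sqrt{N_1}\,w/\|w\|_2$ yields
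\begin{equation}\label{upper}
\cE'\le\cE_2-cN_1 .
\end{equation}

\emph{A priori bounds.} We have
\[
|I_{11}|\le C\|u_1\|_4^4,\qquad|I_{12}|\le C\|u_1\|_4^2\|u_2\|_4^2,\qquad\|u_i\|_4^2\le CM_i^{1/4}\|u_i\|_X^{3/2}.
\]
By Lemma \ref{barrier}, $E\ge Q_2-C-C(1+Q_2)^{3/4}$ on $\K'$. So $u_2$ is bounded in $X$ when $E\le0$. For such $u_2$, Young's inequality gives
\begin{equation}\label{Jlow}
J(u)\ge\tfrac12\|u_1\|_X^2-CM_1(u).
\end{equation}
By \eqref{upper} and \eqref{Jlow}, a minimizing sequence $u^n$ eventually satisfies
\[
\|u_1^n\|_X^2\le CN_1,\qquad E(0,u_2^n)\le\cE_2+CN_1 .
\]
Proposition \ref{compact} then puts $u_2^n$ within a distance $\delta$ of $\G_2$, where $\delta\to0$ as $N_1\to0$. We may take $\delta^2\ge N_1$. In particular, the sequence stays away from the walls $\|u_1\|_X=1$ and $\Theta(0,u_2)=5e_2N_2$.

Choose $\br_n=(0,y_n,z_n)$ to follow the nearby element of $\G_2$. Let $U$ be the profile and $v^n$ the remainder. Then $U_2$ is within $\delta$ of $\G_2$, and $\limsup\|v^n\|_X\le C\delta$. Put
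\[
q_i=\lim Q_i(v^n),\qquad\nu_i=N_i-M_i(U)\ge\lim M_i(v^n).
\]

\emph{Species 2 converges.} Compare $u^n$ with $(u_1^n,tU_2(\cdot-\br_n))\in\K'$, where $t^2=N_2/M_2(U)$. By \eqref{split},
\[
0\le(t^2-1)\big[E(0,U_2)+I_{12}(U)+t^2I_{22}(U)\big]-q_2+C\delta^2(q_2+\nu_2).
\]
Here $E(0,U_2)\le\cE_2+C\delta<0$, which implies $I_{22}(U)<0$. Also $I_{12}(U)=O(N_1)$. So the bracket is at most $\cE_2/2<0$. Since $t^2-1\ge\nu_2/N_2$, we get $q_2=\nu_2=0$ for small $N_1$.

\emph{Species 1 converges.} We now have
\[
\lim E(v^n)\ge q_1-CN_1(q_1+\nu_1)\ge-CN_1^2 .
\]
Together with \eqref{upper} and $E(0,U_2)\ge\cE_2$, this gives $J(U)\le-cN_1/2$. By \eqref{Jlow}, $M_1(U)\ge N_1/C$. Thus $U_1\ne0$, and so $z_n=0$.

The factor $t^2=N_1/M_1(U)$ is bounded, so $(tU_1,U_2)\in\K'$. Comparison with this state gives
\[
0\le(t^2-1)\big[J(U)+t^2I_{11}(U)\big]-q_1+CN_1(q_1+\nu_1).
\]
The bracket is at most $-cN_1/4$, and $t^2-1\ge\nu_1/N_1$. Hence $q_1=\nu_1=0$ for small $N_1$.

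We have shown that minimizing sequences converge in $X$, up to subsequences and translations along $y$. The limits have $M_i=N_i$ and lie away from the walls, so they solve the stationary equations. At $t=1$ the two brackets above equal $\mu_2N_2$ and $\mu_1N_1$. Both multipliers are therefore negative, and the minimizers decay exponentially.

\subsection{Dynamics}

The Cauchy problem for \eqref{GP} is locally well posed in $X$. The existence time depends only on the $X$ norm, and $M_1$, $M_2$ and $E$ are conserved. This is the standard Strichartz contraction argument for quadratic potentials \cite{CMS}, applied to each component with its own $h_i$. The coupling enters only through the bounds
\[
\|\Phi_i\|_2\le C\|\psi\|_4^2,\qquad\|\nabla\Phi_i\|_2\le C\|\psi\|_4\|\nabla\psi\|_4 .
\]

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $\G$ be the set of minimizers on $\K$ or $\K'$ respectively. The first two properties of a stable family were proved above. For the third we follow \cite{CL}.

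The set $\G$ is bounded and lies at a positive distance from the walls of the well, that is, from the constraints other than $M_i\le N_i$. Take any $\delta>0$ smaller than half that distance. A solution cannot blow up while it remains within $\delta$ of $\G$.

If stability failed, there would be solutions $\psi^n$ with $\mathrm{dist}_X(\psi^n(0),\G)\to0$ and first times $t_n$ with $\mathrm{dist}_X(\psi^n(t_n),\G)=\delta$. By the conservation laws, $M_i(\psi^n(t_n))\to N_i$ and $E(\psi^n(t_n))$ tends to the minimum. For suitable factors $c_n\to1$, the states $c_n\psi^n(t_n)$ lie in the well and form a minimizing sequence. A subsequence therefore approaches $\G$, a contradiction.
\end{proof}

\section{Summary and discussion}\label{IV}

We have proved that the three-dimensional mean-field model supports orbitally stable binary dipolar solitons in all five geometries of \cite{AY}. When both species are free along the polarization axis, the explicit conditions \eqref{Gamma} and \eqref{self} suffice, however large $a_{12}$ is. As $a_{12}\to\infty$ the overlap of the two species tends to zero while their binding energy stays above a positive constant. For $\eps\le0$ there is no stationary state of finite length.

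For a tube perpendicular to the polarization, interspecies contact attraction is not required. A planar soliton displaced along $z$ binds the second species through its dipolar field. This is consistent with the particular example computed in \cite{AY}, whose 1000 Er atoms do not meet the self-binding condition \eqref{self}.

The results have the following limits.
\begin{itemize}
\item The bound $\Gamma<\Gamma_*$ is sufficient, and we do not claim that it is optimal. It does not reach the atom numbers of the solitons plotted in \cite{AY}, which have smaller $a_{12}$.
\item The number $N_*$ in Theorem \ref{T2} is not explicit, and it depends on $a_1$ and $a_{12}$.
\item Stability is proved for the set of minimizers. Uniqueness up to symmetries is not shown.
\item Theorem \ref{T1} does not treat a tube species with $a_i\ge a_{dd}^{(i)}$, or strong interspecies repulsion when only one species is self-binding.
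\item Quantum fluctuations and atom losses lie outside the model.
\end{itemize}

\end{document}
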